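\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}

\title[Breakdown of regularity of scattering: a short proof]
{A short proof of the breakdown of regularity of scattering for mass-subcritical NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $i\partial_t u+\Delta u=|u|^pu$ on $\R^d$ for powers between the Strauss exponent and $\frac4d$.
Lee showed that the wave operator and its inverse, as maps $\Sigma\to L^2$, have pointwise H\"older regularity exactly $1+p$ at the origin, and that for some $0<\beta<p$ they have no extension to $L^2$ of class $C^{1+\beta}$ there.
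We give a short proof that covers all dimensions at once.
The first statement comes from the real and imaginary parts of one scalar identity, and the second from scaling.
The proof gives the second statement for every $\beta>0$, and it also rules out Fr\'echet differentiability.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $d\geq1$, and consider the defocusing nonlinear Schr\"odinger equation
\begin{equation}\label{eqn:NLS}
    i\partial_t u+\Delta u=F(u)=|u|^pu,\qquad (t,x)\in[0,\infty)\times\R^d.
\end{equation}
Throughout the paper the power is mass-subcritical and lies above the \emph{Strauss exponent}:
\begin{equation}\label{eqn:range}
    \alpha(d)<p<\frac4d,\qquad \alpha(d)=\frac{2-d+\sqrt{(d-2)^2+16d}}{2d}.
\end{equation}
Every $L^2$ datum gives a global solution, but the classical scattering theory is set in the smaller space $\Sigma$, with norm
\[
    \|\phi\|_\Sigma^2=\|\phi\|_{L^2}^2+\|\nabla\phi\|_{L^2}^2+\|x\phi\|_{L^2}^2.
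\]
That theory was initiated by Ginibre and Velo \cite{GV} and carried to the range \eqref{eqn:range} by Tsutsumi \cite{Ts}; see also \cite{CW} and \cite[Chapter 7]{Caz}.
We state it so that initial and final data appear on the same footing.

\begin{thm}[Scattering in $\Sigma$; \cite{GV,Ts}]\label{thm:Sigma}
    Let $\tau\in\{0,\infty\}$ and $\phi\in\Sigma$.
    There is a unique solution $u\in C([0,\infty);\Sigma)$ of \eqref{eqn:NLS} whose profile $f(t)=e^{-it\Delta}u(t)$ extends to a continuous map $[0,\infty]\to\Sigma$ with $f(\tau)=\phi$.
    The mass $\|f(t)\|_{L^2}^2$ is independent of $t$.
\end{thm}

This qualitative statement, which is needed to define the maps under study, is all that we take from the nonlinear theory.

\begin{dfn}
    The \emph{initial-to-final-state map} is $\cS(\phi)=f(\infty)$, where $f$ is the profile with $f(0)=\phi$.
    The \emph{wave operator} is $\cW(\phi)=f(0)$, where $f$ is the profile with $f(\infty)=\phi$.
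\end{dfn}

We measure regularity with the pointwise H\"older classes $C^s(0)$ of Definition \ref{dfn:Holder}.

\begin{thm}[Main theorem]\label{thm:main}
    Let $d\geq1$, assume \eqref{eqn:range}, and let $\cT\in\{\cS,\cW\}$.
    \begin{enumerate}
        \item The map $\cT:\Sigma\to L^2$ belongs to $C^s(0)$ for $0<s\leq1+p$, and for no $s>1+p$.
        \item Let $\beta>0$, and let $B\subset L^2$ be an open ball containing $0$.
        No map $B\to L^2$ that agrees with $\cT$ on $B\cap\Sigma$ belongs to $C^{1+\beta}(0)$.
    \end{enumerate}
\end{thm}

This is the main theorem of Lee \cite{Lee}, where part (2) is obtained for some $\beta=\beta(d,p)\in(0,p)$.
Our proof of part (2) also gives the following.

\begin{cor}\label{cor:main}
    No map $B\to L^2$ that agrees with $\cT$ on $B\cap\Sigma$ is Fr\'echet differentiable at $0$.
\end{cor}

Let us place these statements among earlier results.
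For $\frac2d<p<\frac4d$, Tsutsumi and Yajima \cite{TY} proved that solutions with data in $\Sigma$ scatter in $L^2$, and Shen and Wu \cite{SW} have treated data with weaker weights.
Nakanishi \cite{Na} constructed solutions with prescribed final states in $L^2$, without uniqueness, and pointed out that this problem is supercritical.
Lee's theorem expresses that supercriticality as a loss of smoothness; a counterpart for the Hartree equation is in \cite{LeeH}.
Recently Guo, Shen, Wu and Yang \cite{GSWY} showed that the final data problem fails to be uniformly continuous in supercritical weighted spaces when $d=3$ and $\frac23<p\leq1$, a range disjoint from \eqref{eqn:range}.

The proof in \cite{Lee} writes $\cT(\phi)$ as the sum of $\phi$, the first nonlinear Picard term, and an error.
The error is bounded using Strichartz estimates and the pseudoconformal energy estimate.
That bound suffices for $d\geq4$, and a second, interpolated bound is needed for $d\leq3$.
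The expansion is then tested on a two-parameter family of data, with amplitude and width balanced so that the Picard term dominates the error.
This balance is what limits $\beta$.

Our argument uses none of these ingredients.
It has three steps.
\begin{enumerate}
    \item By the dispersive estimate, small solutions decay in $L^{p+2}$ like free ones and stay close to them.
    \item Pairing Duhamel's formula with $\phi$ then gives
    \[
        \langle\cT(\phi)-\phi,\phi\rangle=\pm i\int_0^\infty\!\!\int_{\R^d}|u|^{p+2}\,dx\,dt+\cO(\|\phi\|_\Sigma^{2p+2}).
    \]
    The imaginary part bounds $\|\cT(\phi)-\phi\|_{L^2}$ from below.
    Because $\cT$ preserves mass, the real part of the left side equals $-\frac12\|\cT(\phi)-\phi\|_{L^2}^2$, which gives the matching bound from above.
    This yields part (1).
    \item The ratio $\|\cT(\phi)-\phi\|_{L^2}/\|\phi\|_{L^2}$ is invariant under the scaling of \eqref{eqn:NLS}, while $\|\phi\|_{L^2}$ can be scaled to zero.
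    A single $\phi$ with $\cT(\phi)\neq\phi$ therefore yields part (2).
\end{enumerate}
Step (1) is the small-data argument of Strauss \cite{St}.
The lower bound by pairing with the datum is Lee's idea, applied in \cite{Lee} to the Picard term; similar pairings are standard in inverse scattering, see for instance \cite{KMV}.
The algebra behind the upper bound is that of the optical theorem in linear scattering theory.
The savings here come from drawing both bounds from one pairing, and from rescaling the nonlinear map itself, which leaves no error term to control in step (3).

Section \ref{sec:notation} collects notation and two elementary estimates.
Steps (1) and (2) occupy Section \ref{sec:small}, and Section \ref{sec:proof} completes the proof.
Appendix \ref{app:Holder}, which the proof does not use, explains two conventions in the definition of $C^s(0)$.

\section{Notation and preliminaries}\label{sec:notation}

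Constants implicit in $\lesssim$, $\sim$ and $\cO$ depend only on $d$ and $p$ unless we indicate otherwise.
We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$, $\|\cdot\|_{r,r}$ for the norm of $L^r([0,\infty)\times\R^d)$, and $\langle a,b\rangle=\int_{\R^d}a\overline{b}\,dx$.
Fix
\[
    r=p+2,\qquad r'=\frac{p+2}{p+1},\qquad \delta=\frac d2-\frac dr=\frac{dp}{2(p+2)}.
\]
Then $\|F(u)\|_{r'}=\|u\|_r^{p+1}$, and \eqref{eqn:range} implies
\begin{equation}\label{eqn:delta}
    \delta<1<(p+1)\delta.
\end{equation}
Indeed, the first inequality follows from $dp<4$, and the second is equivalent to $p>\alpha(d)$.
Since $\delta<1$, we have the Sobolev embeddings $H^1\subset L^r$ and $L^{r'}\subset H^{-1}$.
We also recall the dispersive estimate
\begin{equation}\label{eqn:dispersive}
    \|e^{it\Delta}\psi\|_r\lesssim|t|^{-\delta}\|\psi\|_{r'},\qquad t\neq0.
\end{equation}

\begin{lem}\label{lem:elementary}
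    For $t\geq0$ and $\psi\in\Sigma$,
    \begin{gather}
        \|e^{it\Delta}\psi\|_r\lesssim(1+t)^{-\delta}\|\psi\|_\Sigma,\label{eqn:linear}\\
        \int_0^\infty|t-s|^{-\delta}(1+s)^{-(p+1)\delta}\,ds\lesssim(1+t)^{-\delta}.\label{eqn:convolution}
    \end{gather}
\end{lem}

\begin{proof}
    For $t\leq1$, \eqref{eqn:linear} is Sobolev embedding.
    For $t\geq1$ it follows from \eqref{eqn:dispersive} and H\"older's inequality $\|\psi\|_{r'}\leq\|(1+|x|)^{-1}\|_{d/\delta}\|(1+|x|)\psi\|_2$, since $d/\delta>d$.

    In \eqref{eqn:convolution}, the region $|t-s|\geq\frac12(1+t)$ contributes $\cO((1+t)^{-\delta})$ because $(p+1)\delta>1$.
    On the remaining region $1+s\geq\frac12(1+t)$, so it contributes $\cO((1+t)^{1-\delta-(p+1)\delta})$, which is smaller.
\end{proof}

\begin{dfn}[Pointwise H\"older class; cf. \cite{An,Lee}]\label{dfn:Holder}
    Let $X$ be $\Sigma$ or $L^2$, let $s>0$, and let $n=\lfloor s\rfloor$.
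    A map $G$ from a neighborhood of $0\in X$ to $L^2$ belongs to $C^s(0)$ if there are $C,\ve_0>0$ such that each unit vector $h\in X$ has coefficients $a_1(h),\dots,a_n(h)\in L^2$ with
    \begin{equation}\label{eqn:Holder}
        \Big\|G(\ve h)-G(0)-\sum_{j=1}^n\ve^ja_j(h)\Big\|_2\leq C|\ve|^s\qquad\text{for }-\ve_0\leq\ve\leq\ve_0.
    \end{equation}
\end{dfn}

In \cite{Lee} the inequality is written for small $\ve>0$.
Our proof of Theorem \ref{thm:main} applies to that one-sided version as well, except for the negative assertion of part (1) when $(d,p)=(1,3)$.
In that case the one-sided assertion is false, so both signs must be allowed; see Appendix \ref{app:Holder}.

\section{Small-data bounds for the wave operator and the initial-to-final-state map}\label{sec:small}

From now on $\tau=0$ if $\cT=\cS$, and $\tau=\infty$ if $\cT=\cW$.
Given $\phi\in\Sigma$, let $u$ and $f$ be as in Theorem \ref{thm:Sigma}, and let $v(t)=e^{it\Delta}\phi$.
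Conservation of mass gives $\|\cT(\phi)\|_2=\|\phi\|_2$.

\begin{prop}[Distance from the identity]\label{prop:main}
    If $\|\phi\|_\Sigma$ is sufficiently small, then
    \begin{equation}\label{eqn:upper}
        \|\cT(\phi)-\phi\|_2\lesssim\|\phi\|_\Sigma^{1+p}.
    \end{equation}
    Moreover, for each nonzero $h\in\Sigma$ there is $c_h>0$ such that for all small $\ve>0$,
    \begin{equation}\label{eqn:lower}
        \|\cT(\ve h)-\ve h\|_2\geq c_h\ve^{1+p}.
    \end{equation}
\end{prop}

The proof rests on the following bounds, obtained by the method of \cite{St}.

\begin{lem}[Small-data decay]\label{lem:decay}
    If $\|\phi\|_\Sigma$ is sufficiently small, then for all $t\geq0$,
    \[
        \|u(t)\|_r\lesssim(1+t)^{-\delta}\|\phi\|_\Sigma,\qquad
        \|u(t)-v(t)\|_r\lesssim(1+t)^{-\delta}\|\phi\|_\Sigma^{1+p}.
    \]
\end{lem}

\begin{proof}
    We may assume $\phi\neq0$.
    For $0<T<\infty$, let $I_T=[0,T]$ if $\tau=0$ and $I_T=[T,\infty)$ if $\tau=\infty$, and set
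    \[
        M(T)=\sup_{t\in I_T}(1+t)^\delta\|u(t)\|_r.
    \]
    The function under the supremum is continuous, and by \eqref{eqn:linear} it is at most $C\|f(t)\|_\Sigma$.
    Since $f\in C([0,\infty];\Sigma)$, it follows that $M$ is bounded and continuous, with $\limsup_{T\to\tau}M(T)\leq C\|\phi\|_\Sigma$.

    In particular, $\|F(u(s))\|_{r'}$ is integrable over $[0,\infty)$ by \eqref{eqn:delta}.
    Hence Duhamel's formula
    \begin{equation}\label{eqn:Duhamel}
        f(t)=\phi-i\int_\tau^te^{-is\Delta}F(u(s))\,ds
    \end{equation}
    holds in $H^{-1}$ for all $t\in[0,\infty]$.
    For $t\in I_T$, we apply $e^{it\Delta}$ and use \eqref{eqn:dispersive} and \eqref{eqn:convolution} to get
    \begin{equation}\label{eqn:difference}
        \|u(t)-v(t)\|_r\lesssim\int_{I_T}|t-s|^{-\delta}\|u(s)\|_r^{p+1}\,ds\lesssim(1+t)^{-\delta}M(T)^{p+1}.
    \end{equation}
    With \eqref{eqn:linear}, and after enlarging $C$, this gives $M(T)\leq C\|\phi\|_\Sigma+CM(T)^{p+1}$.
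    If $\|\phi\|_\Sigma$ is small, $M$ therefore never takes the value $2C\|\phi\|_\Sigma$.
    It lies below that value for $T$ near $\tau$, and so for all $T$.
    This is the first estimate, and the second follows from \eqref{eqn:difference}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
    Evaluate \eqref{eqn:Duhamel} at the endpoint of $[0,\infty]$ opposite to $\tau$ and pair with $\phi$:
    \[
        \langle\cT(\phi)-\phi,\phi\rangle=\pm i\int_0^\infty\langle F(u),v\rangle\,dt,
    \]
    with the upper sign for $\cW$ and the lower sign for $\cS$.
    Now $\langle F(u),v\rangle=\|u\|_r^r-\langle F(u),u-v\rangle$, and by Lemma \ref{lem:decay},
    \[
        |\langle F(u),u-v\rangle|\leq\|u\|_r^{p+1}\|u-v\|_r\lesssim(1+t)^{-r\delta}\|\phi\|_\Sigma^{2p+2}.
    \]
    Since $r\delta>1$, we arrive at
    \begin{equation}\label{eqn:key}
        \langle\cT(\phi)-\phi,\phi\rangle=\pm i\|u\|_{r,r}^r+\cO(\|\phi\|_\Sigma^{2p+2}).
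    \end{equation}

    The main term is purely imaginary.
    Taking real parts and using $\|\cT(\phi)\|_2=\|\phi\|_2$, we obtain
    \[
        \|\cT(\phi)-\phi\|_2^2=-2\operatorname{Re}\langle\cT(\phi)-\phi,\phi\rangle\lesssim\|\phi\|_\Sigma^{2p+2},
    \]
    which is \eqref{eqn:upper}.

    Next let $\phi=\ve h$.
    Lemma \ref{lem:decay} gives $\|u\|_{r,r}=\ve\|e^{it\Delta}h\|_{r,r}+\cO_h(\ve^{1+p})$, where $0<\|e^{it\Delta}h\|_{r,r}<\infty$.
    By Cauchy--Schwarz and \eqref{eqn:key}, for small $\ve>0$,
    \[
        \ve\|h\|_2\,\|\cT(\ve h)-\ve h\|_2\geq\|u\|_{r,r}^r-\cO_h(\ve^{2p+2})\gtrsim_h\ve^{p+2},
    \]
    which is \eqref{eqn:lower}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We start with part (1).
For $0<s<1$, membership in $C^s(0)$ follows from $\|\cT(\phi)\|_2\leq\|\phi\|_\Sigma$.
For $1\leq s\leq1+p$ it follows from \eqref{eqn:upper}, with $a_1(h)=h$ and all other coefficients zero.

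Suppose that $\cT\in C^s(0)$ for some $s>1+p$, and fix a unit vector $h\in\Sigma$.
Then there is an $L^2$-valued polynomial $P$ with
\[
    \|\cT(\ve h)-\ve h-P(\ve)\|_2\leq C|\ve|^s
\]
for small $\ve$.
By Proposition \ref{prop:main}, $\|P(\ve)\|_2\sim_h\ve^{1+p}$ as $\ve\downarrow0$.
The lowest nonzero term of $P$ thus has degree $1+p$, a contradiction unless $p$ is an integer.
Since $2<dp<4$ and $\alpha(3)=1$, this leaves only $(d,p)=(1,3)$.
But $\cT$ is odd, because $-u$ solves \eqref{eqn:NLS} whenever $u$ does.
Hence $\|P(\ve)+P(-\ve)\|_2\leq2C|\ve|^s$ with $s>4$, and $P$ has no term of degree $4$.
This contradiction proves part (1).

We turn to part (2).
Suppose that $G:B\to L^2$ agrees with $\cT$ on $B\cap\Sigma$ and satisfies \eqref{eqn:Holder} with $X=L^2$ and $s=1+\beta$.
Let $h\in\Sigma$ with $\|h\|_2=1$.
By \eqref{eqn:upper},
\[
    a_1(h)=\lim_{\ve\downarrow0}\ve^{-1}\cT(\ve h)=h.
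\]
Any further coefficients (these occur only if $\beta\geq1$) are bounded uniformly in $h$.
Indeed, $\|\cT(\ve h)\|_2=\ve$, so the polynomial in \eqref{eqn:Holder} is bounded on $[0,\ve_0]$ uniformly in $h$, and its coefficients are fixed linear combinations of $n+1$ of its values.
Thus \eqref{eqn:Holder} implies
\begin{equation}\label{eqn:tangent}
    \frac{\|\cT(\phi)-\phi\|_2}{\|\phi\|_2}\to0\qquad\text{as }\|\phi\|_2\to0,\quad\phi\in\Sigma\setminus\{0\}.
\end{equation}

For $\lambda>0$, write $\psi_\lambda(x)=\lambda^{2/p}\psi(\lambda x)$.
If $u$ solves \eqref{eqn:NLS} with profile $f$, then $\lambda^{2/p}u(\lambda^2t,\lambda x)$ solves \eqref{eqn:NLS} with profile $(f(\lambda^2t))_\lambda$.
By the uniqueness in Theorem \ref{thm:Sigma}, $\cT(\psi_\lambda)=(\cT(\psi))_\lambda$ for all $\psi\in\Sigma$.
Use \eqref{eqn:lower} to choose $\psi\in\Sigma$ with $\cT(\psi)\neq\psi$.
Then for every $\lambda>0$,
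\[
    \frac{\|\cT(\psi_\lambda)-\psi_\lambda\|_2}{\|\psi_\lambda\|_2}=\frac{\|\cT(\psi)-\psi\|_2}{\|\psi\|_2}>0.
\]
On the other hand, $\|\psi_\lambda\|_2=\lambda^{\frac2p-\frac d2}\|\psi\|_2\to0$ as $\lambda\to0$, because $p<\frac4d$.
This contradicts \eqref{eqn:tangent} and completes the proof of Theorem \ref{thm:main}.

Corollary \ref{cor:main} follows in the same way: by \eqref{eqn:upper}, a Fr\'echet derivative at $0$ would act as the identity on $\Sigma$, and \eqref{eqn:tangent} would again hold. \qed

\appendix

\section{Conventions for the pointwise H\"older classes}\label{app:Holder}

Definition \ref{dfn:Holder} makes two conventions explicit.
We check here that Theorem \ref{thm:main} needs both.

First, $\ve_0$ does not depend on $h$; the proof in \cite{Lee} uses this too.
Let $G=\cT$ on $\Sigma$ and let $G$ be the identity on $L^2\setminus\Sigma$.
For $0<\beta<p$ and any unit vector $h\in L^2$, \eqref{eqn:upper} gives $\|G(\ve h)-\ve h\|_2\leq|\ve|^{1+\beta}$ once $|\ve|$ is small depending on $h$.
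So part (2) would fail without this uniformity.
Since $\|G(\phi)\|_2=\|\phi\|_2$, the same extension belongs to $C^1(0)$, and the range $\beta>0$ in part (2) is optimal.

Second, $\ve$ takes both signs.
This amounts to the homogeneity $a_j(-h)=(-1)^ja_j(h)$, which Gateaux derivatives have and which appears in the appendix of \cite{Lee}.
To see why it matters, let $\|h\|_\Sigma=1$ and $\phi=\ve h$ with $\ve>0$ small.
Lemma \ref{lem:decay} and \eqref{eqn:linear} give
\[
    \|F(u)-F(v)\|_{r'}\lesssim(\|u\|_r+\|v\|_r)^p\|u-v\|_r\lesssim\ve^{2p+1}(1+t)^{-(p+1)\delta}.
\]
We combine this with \eqref{eqn:Duhamel} and the Strichartz estimate \cite[Chapter 2]{Caz}
\[
    \Big\|\int_0^\infty e^{-it\Delta}g(t)\,dt\Big\|_2\lesssim\|g\|_{L_t^{q'}L_x^{r'}},\qquad q=\frac2\delta,
\]
to obtain
\[
    \cT(\ve h)=\ve h\pm i\ve^{1+p}\int_0^\infty e^{-it\Delta}F(e^{it\Delta}h)\,dt+\cO_{L^2}(\ve^{2p+1}),
\]
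uniformly in $h$, with the integral in $L^2$.
When $(d,p)=(1,3)$, the right side is a polynomial in $\ve$ up to an error $\cO_{L^2}(\ve^7)$.
If only $\ve>0$ were tested, $\cT$ would then belong to $C^s(0)$ for all $s\leq7$, although $1+p=4$.

\end{document}
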